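\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\PP{{\mathcal P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Rapid growth by composition of cubics]{Rapid growth with three
singular values by composition of cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Merenkov's theorem that entire functions with
three singular values can grow arbitrarily fast. The function is a
limit of compositions of rescaled copies of one cubic polynomial, and
the estimates come from classical theorems of Koebe and Landau.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $f$ be a non-constant entire function. Its \emph{critical values}
are the values it takes at the zeros of $f'$. Its \emph{asymptotic
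values} are the limits, finite or infinite, that it has along curves
$\gamma\colon[0,1)\to\C$ tending to $\infty$. Values of either kind are
called \emph{singular}. We measure the growth of $f$ by the Nevanlinna
characteristic, which for an entire function is
$$
T(r,f)=\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta .
$$

A transcendental function with few singular values cannot grow very
slowly. For meromorphic functions with three singular values,
J.~Langley~\cite{Lg} bounded $\liminf T(r,f)/\log^2r$ from below by a
positive absolute constant, and A.~Eremenko~\cite{Er} determined the
best such constant. S.~Merenkov~\cite{Me} showed that there is no
restriction in the other direction, even for entire functions.

\begin{theorem}\label{T:MT}
Let $M(r)$, $r\geq0$, be a real-valued function that is bounded above
on bounded intervals. Then there are $r_0>0$ and a transcendental
entire function $f$, whose singular values are exactly $0$, $1$, and
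$\infty$, such that
$$
T(r,f)\geq M(r)\quad\text{for all } r\geq r_0 .
$$
\end{theorem}

The boundedness assumption is tacit in~\cite{Me}, and it loses nothing.
Since $T(r,f)$ is continuous, the conclusion forces $M$ to be bounded
above on bounded subintervals of $[r_0,\infty)$, while the values of
$M$ on an initial interval are irrelevant.

Merenkov builds a Riemann surface from a subtree of the regular tree of
valence three. He proves that it is parabolic by means of extended
Speiser graphs, and he controls the uniformizing map by comparing
combinatorial and conformal moduli. Another construction of rapidly
growing functions with three singular values is due to
C.~Bishop~\cite{Bi}. It depends on his quasiconformal folding theorem.
Both methods give additional information on the tree $f^{-1}([0,1])$,
which we do not pursue.

The proof below needs no type criterion, no modulus estimate, and no
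quasiconformal map. We work with polynomials whose critical values lie
in $\{-1,1\}$. Each point where such a polynomial equals $\pm1$ gives a
way to precompose it with a cubic without creating new critical values.
By Landau's theorem one of these points always lies in a fixed disc.
Repeating the operation, we get polynomials that are as large as we
wish outside a \emph{fixed} disc (Lemma~\ref{L:Key}). We then compose
these polynomials at geometrically increasing scales, and Koebe's
theorem provides an entire limit.

Several of the ingredients are borrowed. Keeping track of critical
values under composition is the device of G.~Belyi~\cite{Be};
see~\cite{AZ} for polynomials with two critical values. Branching again
and again over a nearby point is modelled on Koebe's osculation method
in conformal mapping. Infinite compositions of entire functions go back
to Poincar\'e; see S.~Kojima~\cite{Ko} for a convergence criterion. The
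closest construction known to us is that of L.~Boc Thaler~\cite{BT},
who prescribes the singular values of an infinite composition of
exponentials, using scales chosen sufficiently large at each step. For
Theorem~\ref{T:MT} the scales must instead be bounded in advance, and
this is what Lemma~\ref{L:Key} achieves.

\section{Classical results}\label{S:Cl}

We write $D_r=\{|z|<r\}$ and $\|g\|_r=\max_{|z|=r}|g(z)|$. The first
result combines the one-quarter theorem and the growth theorem; see
\cite[Chapter~2]{Du}.

\medskip\noindent
{\bf Theorem A} (Koebe). If $\psi$ is univalent in $D_1$, $\psi(0)=0$,
and $\psi'(0)=1$, then $\psi(D_1)\supset D_{1/4}$, and
$|\psi(w)|\leq2$ for $|w|\leq1/2$.

\medskip\noindent
{\bf Theorem B} (Landau~\cite{La}). There is an absolute constant
$L\geq1$ such that every function $g$ holomorphic in $D_L$, with
$g(0)=0$ and $g'(0)=1$, takes at least one of the values $\pm1$ in
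$D_L$.

\medskip
We also use three standard facts about an entire function $g$. First,
\begin{equation}\label{E:TM}
T(r,g)\geq\tfrac13\log\|g\|_{r/2};
\end{equation}
see \cite[Theorem~1.6]{Ha}. Second, if $g$ is transcendental, then
$\infty$ is an asymptotic value (Iversen's theorem). Third, if $g$ is
non-constant and has no finite singular values, then it is a covering
of $\C$, and hence affine. For the last two facts see~\cite{Ne}.

\section{Polynomials with two critical values}\label{S:Po}

Let $\PP$ be the set of odd polynomials $p$ with $p'(0)=1$ whose
critical values lie in $\{-1,1\}$. A \emph{vertex} of $p\in\PP$ is a
point $a$ with $p(a)=\pm1$. For example, the identity map belongs to
$\PP$ and has the vertex $1$. For a polynomial $q$ and
$a\in\C\setminus\{0\}$ we put
$$
q^{[a]}(z)=a\,q(z/a).
$$
Then $(p\circ q)^{[c]}=p^{[c]}\circ q^{[c]}$ and
$(q^{[a]})^{[c]}=q^{[ac]}$.

\begin{lemma}\label{L:Co}
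Let $p,q\in\PP$, let $a$ be a vertex of $p$, and let $b$ be a vertex of
$q$. Then $p\circ q^{[a]}$ belongs to $\PP$ and has the vertex $ab$.
\end{lemma}

\begin{proof}
The composition is odd and has derivative $1$ at the origin. The
critical values of $q^{[a]}$ lie in $\{-a,a\}$. By the chain rule, a
critical value of the composition is therefore a critical value of $p$
or one of the numbers $p(\pm a)\in\{-1,1\}$. Finally,
$q^{[a]}(ab)=\pm a$.
\end{proof}

A polynomial is a covering over any disc that contains none of its
critical values. Hence every local inverse at a point of such a disc
extends to a univalent function in the whole disc.

\begin{lemma}\label{L:Ko}
If $p\in\PP$, then $|p|<1$ in $D_{1/2}$. In particular, every vertex of
$p$ has modulus at least $1/2$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the branch of $p^{-1}$ in $D_1$ with $\varphi(0)=0$.
It is univalent and odd, and $\varphi'(0)=1$. Thus
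$\psi(w^2)=\varphi(w)^2$ defines a univalent function $\psi$ in $D_1$
with $\psi(0)=0$ and $\psi'(0)=1$. By Theorem~A,
$\psi(D_1)\supset D_{1/4}$. Hence $\varphi(D_1)\supset D_{1/2}$, and so
$p(D_{1/2})\subset D_1$.
\end{proof}

We now fix $R=5L$. The point of the next lemma is that $R$ does not
depend on $n$.

\begin{lemma}\label{L:Key}
For every $n\geq1$ there is $q\in\PP$ with a vertex $b$ such that
$$
3/2\leq|b|\leq R,\qquad\text{and}\qquad
|q(z)|\geq2^n|z|\quad\text{for } |z|\geq R.
$$
\end{lemma}

\begin{proof}
Consider the rescaled Chebyshev polynomial
$$
C(z)=z-\tfrac4{27}z^3 .
$$
Its critical points are $\pm3/2$, and $C(\pm3/2)=\pm1$, so $C\in\PP$.
Moreover, $C(3)=-1$, and $|C(z)|\geq2|z|$ for $|z|\geq5$.

Let $p_0(z)=z$. Given $p_{j-1}\in\PP$, use Theorem~B to choose a vertex
$a_j$ of $p_{j-1}$ with $|a_j|<L$, and put
$p_j=p_{j-1}\circ C^{[a_j]}$. By Lemma~\ref{L:Co}, $p_j$ belongs to
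$\PP$ and has the vertex $3a_j$. Take
$$
q=p_n=C^{[a_1]}\circ\dots\circ C^{[a_n]},\qquad b=3a_n.
$$
Lemma~\ref{L:Ko} gives $3/2\leq|b|<3L$. Since $5|a_j|<R$, each of the
$n$ factors at least doubles the modulus of every $z$ with $|z|\geq R$.
\end{proof}

\section{Singular values of a limit}\label{S:Li}

The following lemma is a special case of a known semicontinuity
property of singular values; see M.~Kisaka~\cite{Ki} and
\cite[Proposition~4.2]{MPR}. We include a proof.

\begin{lemma}\label{L:Li}
If polynomials $F_m\in\PP$ converge to $F$ locally uniformly in $\C$,
then every finite singular value of $F$ lies in $\{-1,1\}$.
\end{lemma}

\begin{proof}
We have $F'(0)=1$. By Hurwitz's theorem, every zero of $F'$ is a limit
of zeros of $F_m'$, so the critical values of $F$ lie in $\{-1,1\}$.

Suppose that $F$ tends to $w\in\C\setminus\{-1,1\}$ along a curve
$\gamma\colon[0,1)\to\C$ that tends to $\infty$. Let $4\rho$ be the
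distance from $w$ to $\{-1,1\}$. Discarding an initial arc, we may
assume that $|F-w|<\rho/2$ on $\gamma$. Put $z_0=\gamma(0)$ and
$w_m=F_m(z_0)$. Note that $F'(z_0)\neq0$, because $F(z_0)\neq\pm1$.

For large $m$ the disc $\{|\zeta-w_m|<2\rho\}$ omits $\pm1$, so it
carries a univalent branch $\varphi_m$ of $F_m^{-1}$ with
$\varphi_m(w_m)=z_0$. By Theorem~A,
$$
|\varphi_m(\zeta)-z_0|\leq4\rho/|F_m'(z_0)|\quad\text{for }
|\zeta-w_m|\leq\rho .
$$
Fix $t<1$. For large $m$ the curve $F_m(\gamma([0,t]))$ stays within
distance $\rho$ of $w_m$, and uniqueness of lifts gives
$\gamma(t)=\varphi_m(F_m(\gamma(t)))$. Letting $m\to\infty$, we obtain
$|\gamma(t)-z_0|\leq4\rho/|F'(z_0)|$. This holds for all $t$, which
contradicts $\gamma(t)\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{T:MT}}\label{S:Pr}

For $k\geq1$ choose an integer $n_k\geq k^2$ such that
\begin{equation}\label{E:nk}
n_k\geq5M(r)\quad\text{for } r\leq2R^{k+1}.
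\end{equation}
Let $q_k$ and $b_k$ be given by Lemma~\ref{L:Key} with $n=n_k$. Put
$c_0=1$ and $c_k=b_1\cdots b_k$, so that $(3/2)^k\leq|c_k|\leq R^k$,
and define
$$
F_m=q_1^{[c_0]}\circ q_2^{[c_1]}\circ\dots\circ q_m^{[c_{m-1}]}.
$$
By Lemma~\ref{L:Co} and induction, $F_m$ belongs to $\PP$ and has the
vertex $c_m$. For $m>k$, the same induction started at $q_{k+1}$ shows
that
$$
G_{k,m}=q_{k+1}\circ q_{k+2}^{[c_{k+1}/c_k]}\circ\dots\circ
q_m^{[c_{m-1}/c_k]}
$$
belongs to $\PP$. We have
\begin{equation}\label{E:Fa}
F_m=F_k\circ G_{k,m}^{[c_k]}.
\end{equation}

\medskip\noindent\emph{Convergence.}
By Lemma~\ref{L:Ko}, $G_{k,m}^{[c_k]}$ maps $D_{|c_k|/2}$ into
$D_{|c_k|}$. Hence~\eqref{E:Fa} gives $|F_m|\leq\|F_k\|_{|c_k|}$ in
$D_{|c_k|/2}$ for all $m>k$. Since $|c_k|\to\infty$, the sequence
$(F_m)$ is locally bounded in $\C$. By Montel's theorem, a subsequence
converges locally uniformly to an odd entire function $F$.

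\medskip\noindent\emph{Growth.}
If $j\leq k$ and $|z|\geq R^k$, then $|z/c_{j-1}|\geq R$, and so
$|q_j^{[c_{j-1}]}(z)|\geq2^{n_j}|z|$. Therefore
$$
|F_k(z)|\geq2^{n_k}|z|\quad\text{for } |z|\geq R^k.
$$
The polynomial $G_{k,m}^{[c_k]}$ has derivative $1$ at the origin. By
Cauchy's inequality, its modulus is at least $R^k$ at some point of the
circle $|z|=R^k$. Evaluating~\eqref{E:Fa} at that point gives
$\|F_m\|_{R^k}\geq2^{n_k}R^k$ for all $m>k$. Hence
\begin{equation}\label{E:Gr}
\|F\|_{R^k}\geq2^{n_k}R^k,\qquad k=1,2,\dots.
\end{equation}

\medskip\noindent\emph{Conclusion.}
Since $n_k\geq k^2$, it follows from~\eqref{E:Gr} that $F$ is
transcendental. Thus $\infty$ is a singular value of $F$, and the set
of finite singular values is non-empty. This set is symmetric about the
origin because $F$ is odd, so by Lemma~\ref{L:Li} it equals $\{-1,1\}$.
The singular values of
$$
f=(1+F)/2
$$
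are therefore exactly $0$, $1$, and $\infty$. As $R\geq5$,
inequality~\eqref{E:Gr} also gives $\|f\|_{R^k}\geq2^{n_k}$.

Let $r\geq r_0=2R$, and choose $k\geq1$ with $2R^k\leq r<2R^{k+1}$. By
\eqref{E:TM}, the maximum principle, and~\eqref{E:nk},
$$
T(r,f)\geq\frac13\log\|f\|_{R^k}\geq\frac{\log2}3\,n_k\geq
\frac{n_k}5\geq M(r). \eqno\qed
$$

\begin{thebibliography}{99}

\bibitem{AZ} N.~Adrianov and A.~Zvonkin, \emph{Composition of plane
trees}, Acta Appl. Math. \textbf{52} (1998), 239--245.

\bibitem{Be} G.~V.~Belyi, \emph{On Galois extensions of a maximal
cyclotomic field}, Math. USSR-Izv. \textbf{14} (1980), 247--256.

\bibitem{Bi} C.~J.~Bishop, \emph{Constructing entire functions by
quasiconformal folding}, Acta Math. \textbf{214} (2015), 1--60.

\bibitem{BT} L.~Boc Thaler, \emph{Entire functions with prescribed
singular values}, arXiv:1908.06026.

\bibitem{Du} P.~L.~Duren, \emph{Univalent functions}, Springer, New
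York, 1983.

\bibitem{Er} A.~Eremenko, \emph{Transcendental meromorphic functions
with three singular values}, Illinois J. Math. \textbf{48} (2004),
701--709.

\bibitem{Ha} W.~K.~Hayman, \emph{Meromorphic functions}, Clarendon
Press, Oxford, 1964.

\bibitem{Ki} M.~Kisaka, \emph{Local uniform convergence and convergence
of Julia sets}, Nonlinearity \textbf{8} (1995), 273--281.

\bibitem{Ko} S.~Kojima, \emph{Convergence of infinite composition of
entire functions}, arXiv:1009.2833.

\bibitem{La} E.~Landau, \emph{\"Uber eine Verallgemeinerung des
Picardschen Satzes}, Sitzungsber. Preuss. Akad. Wiss. (1904),
1118--1133.

\bibitem{Lg} J.~K.~Langley, \emph{Critical values of slowly growing
meromorphic functions}, Comput. Methods Funct. Theory \textbf{2}
(2002), 537--547.

\bibitem{Me} S.~Merenkov, \emph{Rapidly growing entire functions with
three singular values}, Illinois J. Math. \textbf{52} (2008), 473--491;
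arXiv:1305.4214.

\bibitem{MPR} M.~Mukundan, N.~Prochorov, and B.~Reinke, \emph{Dynamical
approximations of postsingularly finite entire maps}, arXiv:2305.17793.

\bibitem{Ne} R.~Nevanlinna, \emph{Analytic functions}, Springer,
Berlin, 1970.

\end{thebibliography}

\end{document}
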